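\documentclass{article}

\usepackage{mathtools,amsthm,amsmath,amssymb,natbib}
\usepackage{algorithm,algorithmic}
\usepackage{fullpage}
\usepackage{hyperref}

\title{Short Proofs of Regret Bounds for Batched Bandits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\thetahat}{\widehat{\theta}}
\newcommand{\thetastar}{\theta^{\star}}
\newcommand{\astar}{a^{\star}}
\newcommand{\acal}{\mathcal{A}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Reg}{\textnormal{Regret}}
\newcommand{\dop}[2]{\langle #1, #2 \rangle}
\newcommand{\transpose}{^{\mathsf{T}}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}
\maketitle

\begin{abstract}
Esfandiari, Karbasi, Mehrabian and Mirrokni gave the regret bound $9T^{1/B}\ln(2KTB)\sum_{j:\Delta_j>0}1/\Delta_j$ for stochastic $K$-armed bandits played for $T$ rounds in $B$ batches.
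We derive this bound, with the same constant, in a few lines from a single one-sided inequality, using a stripped-down form of their algorithm.
Some change to the algorithm is necessary: the original can violate the bound when several arms are optimal, although we show that it satisfies the bound otherwise.
We also give short proofs of their bounds for linear and adversarial bandits that need neither optimal design theory nor results on delayed feedback.
\end{abstract}

\section{Introduction}
A clinical trial treats patients in cohorts, and its plan can be revised only after a whole cohort has responded.
Advertising campaigns and large simulations work under the same constraint.
Having few revisions saves time, but a poor option then stays in use until the next revision comes.
The batched bandit model measures the cost of this delay.

The main theorem of \citet{ekmm} says that in a stochastic multi-armed bandit, allowing only $B$ batches multiplies the classical logarithmic regret bound by $O(T^{1/B})$.
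The reason is easy to state.
An arm with gap $\Delta$ is exposed after about $\log(T)/\Delta^2$ pulls, and if its pull count grows by a factor of $q$ per batch, the player overshoots this number by a factor of at most $q$.
In this paper, we arrange the algorithm so that the proof consists of this observation and nothing else.
We then shorten the proofs of the two companion theorems.

\section{Bandit Models and Batch Policies}
A player pulls arms $a_1,\dots,a_T$ in at most $B$ \emph{batches}, and sees the rewards of a batch only when it ends.
Her policy is \emph{non-adaptive} if the batch sizes are fixed in advance.
Throughout, there are $K\geq2$ arms, $T\geq2$, $1\leq B\leq T$, and
\[
L\coloneqq\ln(2KTB),\qquad q\coloneqq\lceil T^{1/B}\rceil,\qquad\text{so that}\qquad 2\leq q\leq 2T^{1/B},\quad q^B\geq T.
\]

\subsection{Multi-Armed Bandits}
In the \emph{stochastic} model, each arm $j$ holds an infinite sequence of i.i.d.\ rewards in $[0,1]$ with mean $\mu_j$, independently of the other arms, and its $n$th pull reveals the $n$th term.
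Let $S_j(n)$ be the sum of the first $n$ terms, whether or not they are ever revealed.
Let $\Delta_j\coloneqq\max_k\mu_k-\mu_j$ be the \emph{gap} of arm $j$, and let $T_j$ be the number of times it is pulled.
Then $\E[\Reg]=\sum_j\Delta_j\E[T_j]$.

In the \emph{adversarial} model, the rewards $r_{j,t}\in[0,1]$ are arbitrary but fixed before the game, and
$\E[\Reg]\coloneqq\max_j\sum_t r_{j,t}-\E\sum_t r_{a_t,t}$.

\subsection{Stochastic Linear Bandits}
Here the arms and an unknown parameter $\thetastar$ lie in the Euclidean unit ball of $\R^d$.
Pulling $a$ pays $\dop{a}{\thetastar}+\xi$, where $\xi$ is fresh independent noise with $\E e^{\lambda\xi}\leq e^{\lambda^2/2}$ for all $\lambda\in\R$.
If $\astar$ is an optimal arm, the gap of $a$ is $\Delta_a\coloneqq\dop{\astar-a}{\thetastar}\leq2$, and $\E[\Reg]\coloneqq\E\sum_t\Delta_{a_t}$.

\section{Contributions and Paper Outline}
We quote the results of \citet{ekmm} by their numbers in the arXiv version.

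\subsection{Stochastic Multi-Armed Bandits}
Our main contribution is a short proof of the bound in their Theorem~5.1, for all instances and with the same constant (Theorem~\ref{thm:main}).
Like theirs, it analyzes arm elimination using Hoeffding's inequality.
We claim no new probabilistic technique; the proof is simpler because three steps are no longer needed.
\begin{enumerate}
\item \emph{Estimating the means.} We bound only the lead of an optimal arm over each other arm, and only from below. This one inequality both protects the optimal arm and removes the bad ones. It also saves a factor of two.
\item \emph{Tracking rounded sample sizes.} The saved factor pays for making $q$ an integer, so every active arm has exactly $q^i$ samples after batch $i$. The floors, the recursion for the sample sizes and its additive terms all disappear.
\item \emph{Handling the last batch.} All our batches follow the same rule, so there is no exploitation phase to analyze.
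\end{enumerate}
The original proof is incomplete at the last two steps.
Its recursion ignores the floors, and its count of pulls ignores the exploitation phase.
Because of the latter, the bound is false for the original algorithm on some instances with several optimal arms.
Section~\ref{sec:original} gives such an instance and supplies the two missing arguments when the optimal arm is unique.
The proof of Theorem~\ref{thm:main} uses nothing from that section.

The short proof also allows $T^{1/B}$ to be replaced by $O((T/\log T)^{1/B})$, which answers the closing question of \citet{ekmm}.

\subsection{Stochastic Linear Bandits}
Their Theorem~6.2 gives regret $O(T^{1/B}\sqrt{dT\log(KT)})$ by quoting results on approximate G-optimal designs.
We replace those results by one determinant computation and reuse the one-sided argument.
The resulting algorithm has $T^{1/(2B)}$ in place of $T^{1/B}$ (Theorem~\ref{thm:linear}).

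\subsection{Adversarial Multi-Armed Bandits}
Their Theorem~7.3 determines the regret of non-adaptive policies up to logarithmic factors.
We replace its appeal to a theorem on delayed feedback by the second moment of a binomial variable, and its fourth-moment calculation by a one-line identity (Theorem~\ref{thm:adv}).

\paragraph{Paper Outline}
Section~\ref{sec:related} credits the ideas we use.
Section~\ref{sec:mab} proves the main theorem, Sections~\ref{sec:linear} and~\ref{sec:adv} prove the companion theorems, and Section~\ref{sec:conclusion} concludes.

\section{Related Work}
\label{sec:related}
Successive elimination was analyzed by \citet{evendar}.
\citet{auerortner} run it in phases, topping up each active arm to a geometrically growing total; our schedule is of this kind.
Working with the empirical difference between the best arm and another arm is also standard, as in \citet[Theorem~2.1]{perchetrigollet}.

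In the batched setting, \citet{twoarms} used geometric grids for two arms, and \citet{gao} treated $K$ arms with a bound in terms of the smallest gap.
The closest work is of course that of \citet{ekmm}, whose argument is the shortest we know for a bound in terms of $\sum_j1/\Delta_j$ with arbitrary $B$.
Recently, \citet{qiaowu} analyzed round-robin elimination when the batch sizes are imposed on the player.
Their analysis is longer, and their bound in terms of $\sum_j1/\Delta_j$ is quadratic in the growth rate of the batches.

For linear bandits we follow the phased elimination scheme of \citet[Chapter~22]{book}.
Our designs come from the exchange method of \citet{fedorov}, and Lemma~\ref{lem:design} is a form of its known analysis; see \citet{madan} and \citet{lauzhou}.
Other schedules need only $O(\log\log T)$ batches \citep{ruan,ren}, so we make no claim that the rate in Theorem~\ref{thm:linear} is new.

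For adversarial bandits we use EXP3 \citep{exp3} with the usual loss-based analysis.
\citet{arora} and \citet{qiaowu} batch it by playing one arm per batch, whereas we draw a fresh arm in every round.
Our hard instance is that of \citet{ekmm}, and the test function applied to it adapts the classical Riesz product proof of Khintchine's inequality.

\section{Batched Stochastic Multi-Armed Bandits}
\label{sec:mab}

\subsection{The Algorithm}
Algorithm~\ref{alg:mab} brings all active arms to the same number of pulls and then drops those that trail by too much.
It halts at the $T$th pull, cutting the current batch short.
The leading arm is never dropped and $q^B\geq T$, so this happens within $B$ batches.

\begin{algorithm}[ht]
\caption{Batched Elimination by Total Reward}
\label{alg:mab}
\begin{algorithmic}
\STATE Declare all arms active
\FOR{$n=q,q^2,\dots,q^B$}
\STATE In one batch, pull the active arms in cyclic order until each has $n$ pulls in total
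\STATE Eliminate every arm $j$ such that $S_k(n)-S_j(n)>\sqrt{Ln}$ for some active arm $k$
\ENDFOR
\end{algorithmic}
\end{algorithm}

\subsection{Analysis}
The only tool is the inequality of \citet[Theorem~2]{hoeffding}: if $Y$ is a sum of $m$ independent random variables, each confined to an interval of length one, then $\mathbf{Pr}[Y\leq\E Y-x]\leq e^{-2x^2/m}$ for all $x>0$.

\begin{theorem}
\label{thm:main}
On every stochastic multi-armed bandit, Algorithm~\ref{alg:mab} satisfies
\[
\E[\Reg]\leq 9T^{1/B}\ln(2KTB)\sum_{j:\Delta_j>0}\frac1{\Delta_j}.
\]
\end{theorem}

\begin{proof}
Fix an optimal arm $\star$.
By Hoeffding's inequality with $m=2n$ and a union bound, except with probability at most $KBe^{-L}=1/(2T)$ we have
\begin{equation}
\label{eq:lead}
S_\star(n)-S_j(n)\geq n\Delta_j-\sqrt{Ln}
\qquad\text{for all }j\neq\star\text{ and }n\in\{q,\dots,q^B\}.
\end{equation}
Suppose that \eqref{eq:lead} holds.
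Its right side is at least $-\sqrt{Ln}$, so $\star$ is never eliminated.
A suboptimal arm $j$ that survives the test at $n$ therefore has $n\Delta_j-\sqrt{Ln}\leq\sqrt{Ln}$, that is, $n\leq4L/\Delta_j^2$.
This last inequality is also true for $n=1$.
So if the last pull of $j$ is in batch $i+1$, then $T_j\leq q\cdot q^i\leq4qL/\Delta_j^2$.
Since $T_j\leq T$ when \eqref{eq:lead} fails,
\[
\E[T_j]\leq\frac{4qL}{\Delta_j^2}+\frac12\leq\frac{9T^{1/B}L}{\Delta_j^2}.
\]
Multiply by $\Delta_j$ and sum over the suboptimal arms.
\end{proof}

\begin{remark}
The proof needs only that the starting value $n=1$ is at most $4L$.
We may instead start from $n_0\coloneqq\lceil L\rceil$, redefine $q\coloneqq\lceil(T/n_0)^{1/B}\rceil\leq2(T/\ln T)^{1/B}$, and test at $n_0q,\dots,n_0q^B$.
The same argument gives $\E[T_j]\leq4qL/\Delta_j^2+1/2$.
If $K\leq T$, then $L=O(\log T)$, and so
\[
\E[\Reg]=O\Bigg(\Big(\frac{T}{\log T}\Big)^{1/B}\sum_{j:\Delta_j>0}\frac{\log T}{\Delta_j}\Bigg).
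\]
If $K>T$, this holds trivially, since no arm is pulled twice.
This is the bound asked for by \citet[Section~8]{ekmm}.
\end{remark}

\subsection{The Original Algorithm}
\label{sec:original}
For completeness, we settle what holds for the exact algorithm of \citet{ekmm}.
Let $r\coloneqq T^{1/B}$ and $c_i\coloneqq\sum_{k=1}^i\lfloor r^k\rfloor$, with $c_0=0$.
In its $i$th \emph{ordinary} batch, that algorithm pulls each active arm $\lfloor r^i\rfloor$ times and then eliminates the arms whose total reward trails the leader's by more than $\sqrt{2Lc_i}$.
After $B-1$ ordinary batches, or as soon as the next one does not fit, a \emph{final} batch gives all remaining rounds to the leader.

The final batch can break the bound.
Take an integer $m\geq4$ and let $B=4$, $T=m^4$ and $K=m^2$.
Let arm $1$ be Bernoulli with mean $1-2/m$, and let every other arm always pay $1-1/m$.
With probability $(1-2/m)^m\geq1/16$, the first $m$ rewards of arm $1$ all equal one.
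Then arm $1$ leads by $1$, no arm is eliminated, and the second ordinary batch does not fit.
So arm $1$ receives the remaining $m^4-m^3$ rounds.
The expected regret is thus at least $(m^3-m^2)/16$, which for large $m$ exceeds the claimed bound $9m^2\ln(8m^6)$.

\begin{theorem}
\label{thm:original}
The algorithm of \citet{ekmm} satisfies the bound of Theorem~\ref{thm:main} in each of the following cases:
\textnormal{(a)} its final batch is replaced by an ordinary batch cut off at round $T$;
\textnormal{(b)} it is left unchanged and the optimal arm is unique.
\end{theorem}

\begin{proof}
Use \eqref{eq:lead} with $n\in\{c_1,\dots,c_{B-1}\}$.
Its failure adds at most $\sum_j\Delta_j/2$ to the expected regret.
So it suffices to show that when it holds, the regret can be split into charges of at most $8rL/\Delta_j$ to each suboptimal arm $j$.
As before, $\star$ is never eliminated.
After $i<B$ complete ordinary batches, every active arm $j$ and every leader $a$ satisfy
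\[
c_i\Delta_j^2\leq(1+\sqrt2)^2L\leq6L,\qquad c_i\Delta_a^2\leq L.
\]
To handle the floors, note that $(r-1)i\leq ri\ln r\leq r\ln T$, whence
\[
c_{i+1}\leq c_i+r+(r-1)\sum_{k=1}^ir^k\leq c_i+r+(r-1)(c_i+i)\leq r(c_i+L).
\]
A suboptimal arm $j$ that survives exactly $i$ tests thus costs at most $c_{i+1}\Delta_j\leq7rL/\Delta_j$ in the ordinary batches.
This proves (a), and also (b) when the final batch plays $\star$.

Suppose instead that the final batch plays $a\neq\star$, after $i$ ordinary batches and with active set $\acal$.
Its length is at most $|\acal|\lfloor r^{i+1}\rfloor$, either because the next ordinary batch did not fit or because $r^{i+1}=T$.
Share its regret equally among the $|\acal|-1\geq|\acal|/2$ active arms other than $\star$, which in case (b) are all suboptimal.
Including its own pulls, such an arm $j$ is charged at most $c_{i+1}g$, where $g\coloneqq\max\{\Delta_j,2\Delta_a\}$.
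Since $c_ig^2\leq6L$ and $g\Delta_j\leq\min\{g^2,2\}$, the charge is at most $r(c_i+L)g\leq8rL/\Delta_j$.
\end{proof}

\section{Batched Stochastic Linear Bandits}
\label{sec:linear}

\subsection{The Algorithm}
Let $\acal$ be a finite set of arms spanning $\R^d$, and let $n\geq2d$.
Call a list $a_1,\dots,a_n\in\acal$, with repetitions allowed, \emph{stable} if $V\coloneqq\sum_ta_ta_t\transpose$ is invertible and replacing any one entry by an arm of $\acal$ multiplies $\det V$ by at most $1+d/n$.
To find one, start from any spanning list, with matrix $V_0$, and make replacements that violate this condition while any exist.
As $\det V\leq n^d$, this ends after $O((n/d)\log(n^d/\det V_0))$ replacements.

\begin{lemma}
\label{lem:design}
A stable list satisfies $a\transpose V^{-1}a\leq4d/n$ for every $a\in\acal$.
\end{lemma}

\begin{proof}
Put $a_{n+1}\coloneqq a$ and $W\coloneqq V+aa\transpose$.
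We use $\det(M\pm uu\transpose)=(1\pm u\transpose M^{-1}u)\det M$ for invertible $M$.
Since $\sum_{t=1}^{n+1}a_t\transpose W^{-1}a_t=\operatorname{tr}(W^{-1}W)=d$, stability gives
\[
(n+1-d)\det W=\sum_{t=1}^{n+1}\det(W-a_ta_t\transpose)\leq(n+1)(1+d/n)\det V.
\]
Hence $1+a\transpose V^{-1}a=\det W/\det V\leq(1+d/n)/(1-d/n)\leq1+4d/n$.
\end{proof}

Algorithm~\ref{alg:linear} also halts at the $T$th pull.
It does all linear algebra within the span of the active arms, which can only improve the bound of Lemma~\ref{lem:design}.
If a single arm remains, it is played to the end.

\begin{algorithm}[ht]
\caption{Batched Elimination With Stable Lists}
\label{alg:linear}
\begin{algorithmic}
\STATE Declare all arms active
\FOR{$i=1,\dots,B$}
\STATE In one batch, play a stable list $(a_t)$ of length $dq^i$ for the active arms, receiving rewards $(r_t)$
\STATE $\thetahat\longleftarrow V^{-1}\sum_tr_ta_t$ and $\eps_i\longleftarrow\sqrt{32L/q^i}$
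\STATE Eliminate every arm $a$ such that $\dop{b-a}{\thetahat}>\eps_i$ for some active arm $b$
\ENDFOR
\end{algorithmic}
\end{algorithm}

\subsection{Analysis}

\begin{theorem}
\label{thm:linear}
On every stochastic linear bandit with $K$ arms, Algorithm~\ref{alg:linear} satisfies
\[
\E[\Reg]\leq32\sqrt{qdLT}+1=O\Big(T^{1/(2B)}\sqrt{dT\log(KT)}\Big).
\]
\end{theorem}

\begin{proof}
Condition on the history before a complete batch $i$ in which $\astar$ and $a$ are active, and put $u\coloneqq\astar-a$.
The error $\dop{u}{\thetahat-\thetastar}=\sum_t(u\transpose V^{-1}a_t)\xi_t$ is subgaussian with variance proxy $u\transpose V^{-1}u$, which is at most $16/q^i$ by Lemma~\ref{lem:design} and the triangle inequality.
By the Chernoff bound, the inequality
\[
\dop{\astar-a}{\thetahat}\geq\Delta_a-\eps_i
\]
fails with probability at most $\exp(-\eps_i^2q^i/32)=e^{-L}$.
All such failures together add at most $2T\cdot KBe^{-L}=1$ to the expected regret.

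If none occurs, then $\astar$ is never eliminated, and every arm played in batch $i+1$ has gap at most $2\eps_i$.
This includes $i=0$, with $\eps_0\coloneqq\sqrt{32L}$.
If round $t$ of the game lies in batch $i+1$, then $t\leq2dq^{i+1}$, so its regret is at most $2\eps_i\leq16\sqrt{qdL/t}$.
Now sum over $t\leq T$.
\end{proof}

\section{Batched Adversarial Multi-Armed Bandits}
\label{sec:adv}
The upper bound comes from updating EXP3 once per batch.

\begin{lemma}
\label{lem:upper}
Some non-adaptive policy has $\E[\Reg]\leq\sqrt{2T(K+\lceil T/B\rceil)\ln K}$.
\end{lemma}

\begin{proof}
Use batches of sizes $t_i\leq m\coloneqq\lceil T/B\rceil$.
In batch $i$, draw the arms independently with probabilities $p_{i,j}\propto\exp(-\eta\sum_{k<i}x_{k,j})$, where $x_{k,j}$ is the sum of $(1-r_{j,t})/p_{k,j}$ over the rounds $t$ of batch $k$ in which $j$ is pulled.
Let $Z_i\coloneqq\sum_j\exp(-\eta\sum_{k\leq i}x_{k,j})$.
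Since $e^{-y}\leq1-y+y^2/2$ for $y\geq0$, every arm $j^\star$ satisfies
\[
-\eta\sum_ix_{i,j^\star}-\ln K\leq\sum_i\ln\frac{Z_i}{Z_{i-1}}\leq-\eta\sum_{i,j}p_{i,j}x_{i,j}+\frac{\eta^2}2\sum_{i,j}p_{i,j}x_{i,j}^2.
\]
The expectation of $\sum_{i,j}p_{i,j}x_{i,j}-\sum_ix_{i,j^\star}$ is the expected regret against $j^\star$.
Given the past, the number $N$ of pulls of $j$ in batch $i$ is binomial, so $\E N^2\leq t_ip_{i,j}+t_i^2p_{i,j}^2$.
As $x_{i,j}\leq N/p_{i,j}$, we get $\E\sum_jp_{i,j}x_{i,j}^2\leq t_i(K+m)$.
Hence $\E[\Reg]\leq(\ln K)/\eta+\eta T(K+m)/2$, and the best $\eta>0$ gives the claim.
\end{proof}

\begin{lemma}
\label{lem:lower}
Every non-adaptive policy has $\E[\Reg]\geq T/(2\sqrt{eB})$ on some reward sequence.
\end{lemma}

\begin{proof}
Let $t_1,\dots,t_B\geq0$ be the batch sizes, let $R_1,\dots,R_B$ be independent uniform signs, and put $X\coloneqq\sum_it_iR_i$.
Throughout batch $i$, let arms $1$ and $2$ pay $(1+R_i)/2$ and $(1-R_i)/2$, and let the others pay $0$.
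The player earns at most $T/2$ on average, while the best arm earns $(T+|X|)/2$.
With $\phi\coloneqq\arcsin(B^{-1/2})$, independence gives $\E[R_i\sin(\phi\sum_kR_k)]=\sin\phi\,\cos^{B-1}\phi$, and so
\[
\E|X|\geq\E\Big[X\sin\Big(\phi\sum_kR_k\Big)\Big]=\frac{T}{\sqrt B}\Big(1-\frac1B\Big)^{(B-1)/2}\geq\frac{T}{\sqrt{eB}}.\qedhere
\]
\end{proof}

\begin{theorem}
\label{thm:adv}
For $K\leq T$, the minimax regret of non-adaptive policies is $\Theta\big(\sqrt{T(K+T/B)}\big)$ up to a factor of $\sqrt{\log K}$.
\end{theorem}

\begin{proof}
Combine Lemmas~\ref{lem:upper} and~\ref{lem:lower} with the sequential lower bound of \citet[Theorem~5.1]{exp3}, which the original proof also quotes: every policy has expected regret at least $\min\{\sqrt{KT},T\}/20$ on some reward sequence.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}
Once the pull counts are exact powers of an integer and the last batch follows the same rule as the others, the main bound of \citet{ekmm} follows directly from inequality~\eqref{eq:lead}.
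In our proof the logarithmic factor enters only through the requirement that \eqref{eq:lead} fail with probability $O(1/T)$.
For constant $B$, the problem-dependent lower bound of \citet[Theorem~3]{gao} has order $KT^{1/B}$, with no logarithm.
It would be interesting to know whether an equally short argument can remove the logarithm from the upper bound in that regime.

\end{document}
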